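# A short proof of Opozda's theorem on statistical structures of constant sectional K-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opozda proved that a trace-free, conjugate symmetric statistical structure of constant sectional $K$-curvature $A$ is either trivial or has flat metric and parallel cubic form. We give a one-page proof. In the nontrivial case $A<0$. First $\nabla K$, and then the Riemann tensor, are shown to take values in the $2A$-eigenspace of a single positive semidefinite operator, so both vanish. The same computation covers parallel trace and indefinite metrics.

## 1. The theorem and earlier work

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$. Write $g=\langle\cdot,\cdot\rangle$, let $\nabla$ be the **Levi-Civita** connection, and let $R$ be its curvature. (These are $\hat\nabla$ and $\hat R$ in [5].)

A *statistical structure* is a $(1,2)$-tensor field $K$ such that $\langle K(X,Y),Z\rangle$ is totally symmetric. Put
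$$K_X=K(X,\cdot),\qquad E=\operatorname{tr}_gK,\qquad (X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y .$$
The structure is *trace-free* if $E=0$. It has *constant sectional $K$-curvature* $A\in\mathbb R$ if
$$[K_X,K_Y]=A\,X\wedge Y. \tag{1}$$
It is *conjugate symmetric* if $\nabla K$ is symmetric, that is,
$$(\nabla_XK)_Y=(\nabla_YK)_X. \tag{2}$$

The principal result of [5] is the following.

**Theorem 1** (Opozda [5, Theorem 4.4]). *Assume (1), (2) and $E=0$. Then either $K=0$, or $R=0$ and $\nabla K=0$.*

### Earlier proofs

Theorem 1 generalizes results of Ejiri [1] on minimal Lagrangian submanifolds and of Vrancken, Li and Simon [9] on affine spheres. In those settings $g$ itself has constant curvature. Theorem 1 assumes nothing about $R$.

The simplest earlier proof of the full statement known to me is Opozda's, which follows Ejiri's method. It has three stages.

1. The cubic form is maximized on successively smaller spheres, giving a normal form for $K$ at each point [5, §3].
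2. Lagrange multipliers and the implicit function theorem show that the adapted frame can be chosen smoothly [5, Lemmas 4.1 and 4.2].
3. A further induction shows that the connection forms of this frame vanish [5, Lemma 4.3].

The same method gives a companion result [5, Theorem 4.6]. If (1) holds with $A=0$, (2) holds, $\nabla E=0$, and $X\mapsto K_X$ is everywhere injective, then $R=0$ and $\nabla K=0$. Liu, Xu and Zhi [3] reproved this using the smooth idempotent frame of a semisimple Frobenius structure.

Opozda later studied constant sectional $K$-curvature by means of Simons' formula. Assuming (1), (2), $\nabla E=0$ and also $\operatorname{Ric}\ge0$, she proved that $\nabla K=0$ if $A\le0$, and that $\operatorname{Ric}=0$ if $A<0$ [6, Theorem 4.17]. For the pointwise algebra behind (1), see also Fox [2].

### What is new

The proof in Section 2 dispenses with all three stages. It uses no normal form, maximization, diagonalization, moving frame or induction, and it quotes no result of [5]. Its only inputs are the first derivative of (1), the Jacobi identity and the Ricci identity.

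Section 3, which is not needed for Theorem 1, draws two further consequences from the same computation.

**Theorem 2.** *Assume (1) with $A\le0$, (2), and $\nabla E=0$. Then $\nabla K=0$. If moreover $A<0$, or if $X\mapsto K_X$ is everywhere injective, then $R=0$.*

This contains [5, Theorem 4.6] and removes the hypothesis $\operatorname{Ric}\ge0$ from [6, Theorem 4.17].

**Theorem 3.** *Let $g$ be pseudo-Riemannian of any signature. Assume (1) with $A\ne0$, (2), and $E=0$. Then $R=0$ and $\nabla K=0$.*

Three ideas are borrowed. The operator $\mathcal D$ below appears in the zeroth-order term of Simons' formula [7], although we do not use that formula. Part (i) of the lemma is an algebraic Bochner argument in the spirit of Matsushima and Murakami [4]. Deducing flatness from the absence of skew derivations of $K$ is an idea from [5, §3], where that absence is proved by maximization and induction.

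## 2. Proof of Theorem 1

Fix a point $p$ and any orthonormal basis $e_1,\dots,e_n$ of $T_pM$, and write $K_i=K_{e_i}$. For an endomorphism $P$ of $T_pM$ define
$$\mathcal DP=\sum_i\,[K_i,[K_i,P]].$$
Each $K_i$ is self-adjoint, so $[K_i,\cdot\,]$ is self-adjoint for the inner product $\langle P,Q\rangle=\operatorname{tr}(P^*Q)$. Hence
$$\langle\mathcal DP,P\rangle=\sum_i\big|[K_i,P]\big|^2\ \ge 0. \tag{3}$$

**Lemma.** *Assume (1), (2) and $\nabla E=0$. Then $\mathcal DP=2AP$ in each of the following cases:*

(i) *$P=(\nabla_UK)_X$, for any $U,X\in T_pM$;*

(ii) *$P=R(U,V)$, for any $U,V\in T_pM$, provided that $\nabla K=0$ on $M$.*

*Proof.* (i) Put $L=\nabla_UK$ and $L_i=L_{e_i}$. The form $\langle L(X,Y),Z\rangle$ is totally symmetric. It is trace-free, because $\sum_iL_ie_i=\nabla_UE=0$. Differentiating (1) gives
$$[K_X,(\nabla_UK)_Y]=[K_Y,(\nabla_UK)_X]\qquad\text{for all }U,X,Y. \tag{4}$$
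By (2), $\sum_i(\nabla_{e_i}K)_{e_i}Z=\nabla_ZE=0$ for every $Z$. Using (2) and then (4), we get
$$\sum_i[K_i,L_i]=\sum_i[K_i,(\nabla_{e_i}K)_U]=\sum_i[K_U,(\nabla_{e_i}K)_{e_i}]=0. \tag{5}$$
Since $L$ is totally symmetric and trace-free,
$$\begin{aligned}
\sum_i[e_i\wedge X,L_i]Z&=\sum_i\Big(\langle X,L_iZ\rangle e_i-\langle e_i,L_iZ\rangle X-\langle X,Z\rangle L_ie_i+\langle e_i,Z\rangle L_iX\Big)\\
&=L_XZ-0-0+L_ZX=2L_XZ .
\end{aligned} \tag{6}$$
Now apply (4), then the Jacobi identity, and finally (1), (5) and (6):
$$\mathcal DL_X=\sum_i[K_i,[K_X,L_i]]=\sum_i[[K_i,K_X],L_i]+\Big[K_X,\sum_i[K_i,L_i]\Big]=2A\,L_X .$$

(ii) The endomorphism $P=R(U,V)$ is skew-adjoint. Since $\nabla K=0$, the Ricci identity gives
$$P\,K(X,Y)=K(PX,Y)+K(X,PY),$$
that is, $[K_X,P]=-K_{PX}$. By (1),
$$\mathcal DP=\sum_i[K_{Pe_i},K_i]=A\sum_iPe_i\wedge e_i=A(P-P^*)=2AP.\qquad\blacksquare$$

*Proof of Theorem 1.* Contracting (1) twice gives, at every point,
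$$n(n-1)A=\sum_{i,j}\langle[K_i,K_j]e_j,e_i\rangle=|E|^2-|K|^2=-|K|^2 .$$
So either $K=0$ or $A<0$. If $A<0$, then by (3) the equation $\mathcal DP=2AP$ forces $P=0$. Part (i) of the lemma gives $\nabla K=0$ on $M$, and part (ii) then gives $R=0$. $\blacksquare$

## 3. Two further consequences

### Parallel trace

*Proof of Theorem 2.* The lemma requires only $\nabla E=0$. For $A<0$, the lemma and (3) therefore give $\nabla K=0$ and $R=0$ exactly as above.

Let $A=0$, and put $L=\nabla_UK$ and $N=\{X:K_X=0\}$. By part (i) of the lemma and (3), every $L_X$ commutes with every $K_Y$. Consequently
$$L_XK_YZ=L_XK_ZY=K_ZL_XY,\qquad K_YL_XZ=K_YL_ZX=L_ZK_YX,$$
and so
$$K_{L(X,Y)}=L_XK_Y=L_{K(X,Y)} .$$
The last endomorphism is trace-free, so $\operatorname{tr}(L_XK_Y)=0$ for all $X,Y$. Hence
$$|K_{L(X,Y)}|^2=\operatorname{tr}\big(L_{K(X,Y)}K_{L(X,Y)}\big)=0 .$$
Thus $L$ takes values in $N$.

Suppose first that $N=0$ everywhere. Then $\nabla K=0$. For $P=R(U,V)$, part (ii) of the lemma and (3) give $K_{PX}=[P,K_X]=0$ for all $X$. Hence $P=0$, and $R=0$.

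It remains to prove $\nabla K=0$ for arbitrary $N$. On a dense open subset of $M$ the bundle map $X\mapsto K_X$ has locally constant rank, so $N$ is locally a smooth subbundle there. For local sections $X,Y$ of $N$,
$$L(X,Y)=\nabla_U\big(K(X,Y)\big)-K(\nabla_UX,Y)-K(X,\nabla_UY)=0 .$$
The totally symmetric form $\langle L(X,Y),Z\rangle$ also vanishes whenever one argument lies in $N^\perp$, because $L$ takes values in $N$. So $\nabla K=0$ on a dense set, and by continuity on all of $M$. $\blacksquare$

### Indefinite metrics

*Proof of Theorem 3.* Take an orthogonal basis with $\langle e_i,e_i\rangle=\varepsilon_i=\pm1$, and insert the factor $\varepsilon_i$ in every sum over $i$, including the definition of $\mathcal D$. The proof of the lemma does not use positivity and remains valid. It therefore suffices to show, without (3), that $\mathcal DP=2AP$ implies $P=0$.

For an endomorphism $Q$, define a vector $v(Q)$ by $\langle v(Q),W\rangle=\operatorname{tr}(QK_W)$. We claim that
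$$\sum_i\varepsilon_iK_iQK_i=K_{v(Q)}+AQ-A(\operatorname{tr}Q)I. \tag{7}$$
By linearity we may take $Q=\langle Y,\cdot\,\rangle X$. Then $v(Q)=K(X,Y)$ and $\operatorname{tr}Q=\langle X,Y\rangle$. The left side of (7) sends $Z$ to $K_XK_ZY$. By (1) this equals
$$K_ZK_XY+A\langle Z,Y\rangle X-A\langle X,Y\rangle Z,$$
which proves (7). Since $v(I)=E=0$, the case $Q=I$ gives
$$\sum_i\varepsilon_iK_i^2=(1-n)A\,I. \tag{8}$$

Now suppose $\mathcal DP=2AP$. Then $\operatorname{tr}P=0$, since $\mathcal DP$ is a sum of commutators and $A\neq0$. Identity (6) also holds for the trace-free tensor $K$ in place of $L$, and with (1) it gives $\mathcal DK_W=-2AK_W$. By cyclicity of the trace,
$$2A\operatorname{tr}(PK_W)=\operatorname{tr}\big((\mathcal DP)K_W\big)=\operatorname{tr}(P\,\mathcal DK_W)=-2A\operatorname{tr}(PK_W).$$
Hence $v(P)=0$. Expanding the double commutator and using (7) and (8),
$$2AP=\mathcal DP=\sum_i\varepsilon_i\big(K_i^2P+PK_i^2-2K_iPK_i\big)=2(1-n)AP-2AP=-2nAP .$$
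Thus $(n+1)AP=0$, and $P=0$. $\blacksquare$

**Remarks.**

1. For an affine hypersphere with affine mean curvature $H$ and Blaschke metric of constant curvature $c$, the structure equations give $E=0$, (2), and (1) with $A=H-c$. The Pick invariant equals $-A$. So Theorem 3 recovers the flatness assertion in Vrancken's solution of the Magid–Ryan conjecture [8]: a nonzero Pick invariant forces $c=0$. The explicit list of hypersurfaces in [8] is not rederived here.

2. In indefinite signature the hypothesis $A\neq0$ cannot be weakened to $K\ne0$. On $\mathbb R^2$ take $g=dx\otimes dy+dy\otimes dx$ and $K(X,Y)=f(x)\,dx(X)\,dx(Y)\,\partial_y$. Then $E=0$, (2) holds, and (1) holds with $A=0$. However, $\nabla K\ne0$ wherever $f'\neq0$.
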